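\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\swapnumbers

\newcommand{\I}{\mathbb I}
\newcommand{\LL}{\mathbb L}
\newcommand{\Rep}{\mathsf{Rep}_+}
\newcommand{\dP}{\overrightarrow{\mathcal P}}
\newcommand{\dT}{\overrightarrow{\mathcal T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Sing}{\operatorname{Sing}}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Directed paths and traces without clocks or saturation}
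\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P10; Secondary 55R05, 54C35, 54C65}
\keywords{directed topology, trace space, clock, saturation, Hurewicz fibration}

\begin{document}
\begin{abstract}
We give a necessary and sufficient condition for the quotient from directed paths to traces to be a trivial Hurewicz fibration. It applies to every $\Delta$-Hausdorff directed space and to every timed space, and assumes neither saturation nor metrizability. It determines which $\Delta$-Hausdorff directed spaces can replace the submetrizable clocks in Gaucher's theorem, and what can replace saturation. For a saturated space, the quotient is a trivial q-fibration if and only if every path of traces lifts. The proofs average parametrizations as probability measures. Examples show that local clocks do not suffice, that a continuous section does not suffice, and that a progress function is not necessary.
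\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Presentation}
In the geometric approach to concurrency, the states of a program form a space and the executions are its directed paths \cite{Grandis}. Executions which differ only by their timing have the same \emph{trace}. For two states $u,v$ of a directed space $X$, forgetting the timing gives a quotient map
\[
q:P=\dP(X)(u,v)\longrightarrow T=\dT(X)(u,v).
\]
Paths and traces are interchangeable in homotopy theory when $q$ is a trivial Hurewicz fibration, that is, both a Hurewicz fibration and a homotopy equivalence. This paper determines when that happens.

Raussen proved that $q$ is a homotopy equivalence for precubical sets \cite{Raussen}, and Gaucher did so for saturated directed spaces with a regular map to the directed circle \cite{clockmap}. The strongest earlier result is \cite[Theorem~6.8]{clocks}: $q$ is a trivial Hurewicz fibration if $X$ is saturated and has a regular map to a submetrizable directed space. The target is called a \emph{clock}, and $X$ a \emph{timed space}. For Hausdorff saturated spaces with metrizable compact subspaces, Gaucher obtains a trivial q-fibration, and observes that his argument does not reach the Hurewicz property \cite[Theorem~9.6 and Remark~9.9]{clocks}. He also constructs a Hausdorff saturated space for which $q$ is not a weak homotopy equivalence \cite{types}, \cite[Theorem~3.1]{clocks}.

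We keep only a separation hypothesis. Call $X$ \emph{separated} if some continuous map to a $\Delta$-Hausdorff space collapses no nonconstant directed path. Timed spaces are separated, and so are all $\Delta$-Hausdorff directed spaces. A \emph{cut} of a trace is a position along it. The cuts of all traces from $u$ to $v$ form a space $E$, with a projection $\pi:E\to T$ whose fibers are intervals. A \emph{stop} of a path is a cut at which it pauses.

\begin{theorem*}
Let $X$ be a separated directed space, saturated or not, and let $u,v\in|X|$. Then $q$ is a trivial Hurewicz fibration if and only if the following two conditions hold.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item There are countably many continuous sections of $\pi$ whose values at each trace $\tau$ are dense among the cuts of $\tau$ and include the stops of some directed representative of $\tau$.
\item The map $\pi$ is a Hurewicz fibration.
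\end{enumerate}
Condition \textup{(H1)} alone is equivalent to the existence of a continuous section of $q$, and it makes $T$ a fiberwise strong deformation retract of $P$.

Moreover, $q$ is a trivial q-fibration if and only if every map from a disk to $T$ lifts locally to $P$. For saturated $X$, this holds if and only if every path in $T$ lifts to $P$.
\end{theorem*}

For saturated $X$, the clause about stops in (H1) is automatic. The theorem has the following consequences.
\begin{itemize}
\item It identifies the separated directed spaces $C$ for which Gaucher's theorem holds with $C$ as the clock (Theorem~\ref{thm:clocks}). Some of them have no regular map to a submetrizable space.
\item In the presence of a clock, it gives the exact substitute for saturation: the stops which cannot be removed must be located by countably many continuous functions on $T$ (Theorem~\ref{thm:progress}).
\item For saturated $X$, the clock may be any space with a zero-set diagonal. Local clocks suffice if $|X|$ is Tychonoff and $T$ is paracompact (Corollary~\ref{cor:concrete}).
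\end{itemize}
In addition, for every separated $X$, the singular simplices of $T$ which lift to $P$ form a model of the weak homotopy type of $P$ (Corollary~\ref{cor:sing}).

For saturated separated spaces, we obtain the implications
\[
\begin{gathered}
\text{clock}\ \Longrightarrow\ \text{progress function}\ \Longrightarrow\ \text{trivial Hurewicz fibration}\\
\Longrightarrow\ \text{section}\ \Longrightarrow\ \text{trivial q-fibration}.
\end{gathered}
\]
None of the last three can be reversed. In particular, the criterion covers spaces to which no argument by progress functions applies. The long ray shows that neither local clocks nor metrizable compact subspaces make $q$ a homotopy equivalence. We also show that Gaucher's theorem fails without saturation, already on a $3$-ball. We do not characterize the cases in which $q$ is a weak equivalence without being a fibration.

Our method is to encode a representative of a trace by the time it spends at the various cuts. This is a probability measure, and such measures can be averaged without any metric. An average retains the atoms of its terms, so it remains directed even when $X$ is not saturated. The underlying algebra of stops is due to Fahrenberg and Raussen \cite{reparam,stopdata}, who also note the analogy with distribution functions. Continuous families of measures on the fibers of a map are classical in the theory of Milutin's averaging operators \cite{Ditor}, and dense sequences of sections in selection theory \cite{Michael}. Gluing sections over numerable covers goes back to Dold \cite{Dold}. Lemma~\ref{lem:gauge} adapts the $\mu$-length of Whitney and Morse \cite{Morse}; compare \cite[Remark~5.6]{clocks}.

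\subsection*{Outline of the paper}
Section~\ref{sec:cuts} constructs the space of cuts. Section~\ref{sec:averaging} introduces averaging and characterizes the existence of sections. Section~\ref{sec:hurewicz} proves the Hurewicz criterion, and Section~\ref{sec:clocks} applies it to clocks. Section~\ref{sec:disks} treats q-fibrations. Section~\ref{sec:examples} contains the counterexamples.

\section{Traces and their cuts}\label{sec:cuts}

We use the conventions of \cite[Section~2]{clocks}. Put $\I=[0,1]$, and let $\Rep$ be the monoid of nondecreasing surjections $\I\to\I$; these are continuous. A directed space $X$ is a $\Delta$-generated space $|X|$ with a set of paths which contains the constants and is stable under concatenation and continuous nondecreasing changes of parameter. It is \emph{saturated} if a continuous path $x$ is directed as soon as $x\phi$ is, for some $\phi\in\Rep$. A map is \emph{regular} if it sends no nonconstant directed path to a constant path. The space $P$ of directed paths from $u$ to $v$ has the $\Delta$-kelleyfied compact-open topology. Its quotient by the equivalence relation generated by $x\sim x\phi$, $\phi\in\Rep$, is $T$. A q-fibration is a Serre fibration; it is trivial if it is a weak homotopy equivalence.

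Products and pullbacks have their ordinary topologies, except for the $\Delta$-generated product $\times_\Delta$. Unless stated otherwise, $Z$ is a $\Delta$-generated space. Its open subsets and $Z\times\I$ are then $\Delta$-generated. A subset of $Z$ is closed if its inverse image under every path is closed. A map $Z\to P$ is continuous if and only if its adjoint $Z\times\I\to|X|$ is. By cartesian closedness, $\times_\Delta$ preserves quotient maps. A space is \emph{$\Delta$-Hausdorff} if every path has closed image.

\begin{lemma}[well known]\label{lem:hausdorff}
A $\Delta$-generated space $H$ is $\Delta$-Hausdorff if and only if its diagonal is closed in $H\times_\Delta H$. In that case, every continuous $g:\I^n\to H$ is a closed map with metrizable image.
\end{lemma}
\begin{proof}
Let $H$ be $\Delta$-Hausdorff, and let $g,g'$ be paths with $g(k_i)=g'(k_i)$ and $k_i\to k$. For every closed interval $N$ which is a neighborhood of $k$, the closed set $g(N)$ contains $g'(k)$. The closed set $g^{-1}(g'(k))$ therefore meets every neighborhood of $k$, and $g(k)=g'(k)$. Thus the diagonal is closed.

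Conversely, assume that the diagonal is closed. For $F\subseteq\I^n$ closed and $h$ a path, $h^{-1}(g(F))$ is a projection of the compact set $\{(k,t)\in F\times\I\mid g(k)=h(t)\}$. Hence $g$ is closed. The image of a compact metrizable space under a closed map is Hausdorff, hence metrizable.
\end{proof}

\begin{definition}
A directed space $X$ is \emph{separated} if there is a continuous regular map $f:|X|\to H$ to a $\Delta$-Hausdorff $\Delta$-generated space.
\end{definition}

Until the end of Section~\ref{sec:disks}, $X$ is separated and $f$ is fixed. Since subpaths of directed paths are directed, $x$ and $fx$ have the same intervals of constancy for every directed $x$.

Write $\Leb$ for Lebesgue measure on $\I$. For a measure $\mu$ on an interval, write $\mu(<c)$ for the mass of the points smaller than $c$, and similarly for the other inequalities. The next lemma restates results of \cite{reparam} in terms of measures.

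\begin{lemma}\label{lem:rep}
\leavevmode
\begin{enumerate}
\item The map $\phi\mapsto\phi_*\Leb$ is a bijection from $\Rep$ to the Borel probability measures on $\I$ with full support. Its inverse sends $\mu$ to $t\mapsto\min\{c\mid\mu(\le c)\ge t\}$.
\item If every atom of $\phi_*\Leb$ is an atom of $\psi_*\Leb$, then $\psi=\phi\theta$ for some $\theta\in\Rep$.
\item Two continuous paths $x,y$ are trace equivalent if and only if $x\alpha=y\beta$ for some $\alpha,\beta\in\Rep$. One can require $\alpha+\beta=2\id$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The displayed function $\phi$ is nondecreasing. By full support it sends $\mu(\le c)$ to $c$, so it is surjective. The two constructions are inverse, since each is characterized by $\phi(t)\le c\Leftrightarrow t\le\mu(\le c)$.

(2) The atoms are the values with nondegenerate fibers. Let $\theta$ map each $\psi^{-1}(c)$ onto $\phi^{-1}(c)$ by a nondecreasing affine map.

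(3) By (1) and (2), any $\phi,\psi\in\Rep$ have a common right multiple, namely the element with measure $\frac12(\phi_*\Leb+\psi_*\Leb)$. The stated relation is therefore transitive, so it is trace equivalence. Finally, $\alpha$ and $\beta$ factor through $(\alpha+\beta)/2\in\Rep$, which can be cancelled.
\end{proof}

In particular, directed paths which are equivalent among continuous paths are equivalent among directed paths.

\begin{lemma}\label{lem:rigid}
Let $g:\I\to H$ be a path which is constant on no nondegenerate interval. If $\alpha,\beta:\I\to\I$ are continuous, nondecreasing, zero at $0$, and $g\alpha=g\beta$, then $\alpha=\beta$.
\end{lemma}
\begin{proof}
The maps $\alpha,\beta$ have the same fibers. Thus $\beta=h\alpha$ for an increasing homeomorphism $h:[0,\alpha(1)]\to[0,\beta(1)]$ with $gh=g$. Suppose $h\ne\id$. After exchanging $\alpha$ and $\beta$ if necessary, $h(s)<s$ for some $s$. Let $c$ be the largest fixed point below $s$. For $t\in{]c,s]}$, the iterates $h^n(t)$ decrease to $c$ inside the closed set $g^{-1}(g(t))$. Hence $g$ is constant on $[c,s]$, a contradiction.
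\end{proof}

Let $\tau\in T$ be nonconstant and choose $x\in\tau$. The maximal intervals of constancy of $x$ are closed. They form a complete, dense and separable linear order with two endpoints, hence a copy of $\I$. This gives $x=r_\tau\lambda$ with $\lambda\in\Rep$, where $r_\tau$ is continuous and $fr_\tau$ is constant on no nondegenerate interval. The path $r_\tau$ need not be directed.

If $y\alpha=r_\tau\lambda\beta$ with $\alpha,\beta\in\Rep$, then $\lambda\beta$ is constant on the fibers of $\alpha$. So every $y\in\tau$ can be written
\[
y=r_\tau\lambda_y,\qquad\lambda_y\in\Rep,
\]
and $\lambda_y$ is unique by Lemma~\ref{lem:rigid}. Put $E_\tau=\I$. Another choice of $r_\tau$ changes $E_\tau$ by a unique increasing homeomorphism. For a constant trace, put $E_\tau=\{0\}$, $r_\tau(0)=u$ and $\lambda_y=0$.

\begin{definition}
The elements of $E_\tau$ are the \emph{cuts} of $\tau$. The set $E=\coprod_{\tau}E_\tau$ has the quotient topology defined by
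\[
\kappa:P\times\I\longrightarrow E,\qquad\kappa(x,t)=\lambda_x(t)\in E_{q(x)}.
\]
For $x\in P$, put $\mu_x=(\lambda_x)_*\Leb$. The atoms of $\mu_x$ are the \emph{stops} of $x$.
\end{definition}

The projection $\pi:E\to T$ and the map $\ev:E\to|X|$ given by the $r_\tau$ are continuous. So are the first and last cuts $\bot,\top:T\to E$, and the inclusion of each interval $E_\tau$. A path $x\in P$ is determined by $q(x)$ and $\mu_x$. For $b:Z\to T$, put $E_b=\{(z,c)\in Z\times E\mid\pi(c)=b(z)\}$.

\begin{proposition}\label{prop:cuts}
\leavevmode
\begin{enumerate}
\item For any topological space $Z$ and continuous $b:Z\to T$, the projection $E_b\to Z$ is closed. Consequently, a set map $e:Z\to E$ with $\pi e=b$ is continuous if its graph is closed in $E_b$.
\item There is a closed subset $R\subseteq E\times_\Delta E$ which induces the order relation on every $E_\tau$.
\end{enumerate}
\end{proposition}
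\begin{proof}
(1) For $F\subseteq E$ closed, $q^{-1}\pi(F)$ is the projection of $\kappa^{-1}(F)\subseteq P\times\I$, and so it is closed. Thus $\pi$ is closed with quasicompact fibers. By the tube lemma, all its pullbacks are closed maps. A closed graph therefore projects homeomorphically onto $Z$.

(2) For a path $g$, write $g_{[a]}(t)=g(at)$. For $c\in E_\tau$ and $c'\in E_{\tau'}$, let $(c,c')\in R$ if $(fr_\tau)_{[c]}\sim(fr_{\tau'})_{[a]}$ for some $a\le c'$. If $\tau=\tau'$, Lemmas~\ref{lem:rep}(3) and~\ref{lem:rigid} force $a=c$, so the condition means $c\le c'$.

The inverse image of $R$ under the quotient map $\kappa\times_\Delta\kappa$ consists of the $(x,s,y,t)$ such that $(fx)_{[s]}\sim(fy)_{[a]}$ for some $a\le t$. Take a path $k\mapsto(x_k,s_k,y_k,t_k)$ and parameters $k_n\to k$ at which this holds. Then
\[
fx_{k_n}(s_{k_n}\alpha_n(r))=fy_{k_n}(a_n\beta_n(r))\qquad(r\in\I),
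\]
with $a_n\le t_{k_n}$ and $\alpha_n+\beta_n=2\id$. The maps $\alpha_n,\beta_n$ are $2$-Lipschitz. Along a subsequence they converge uniformly in $\Rep$, and $a_n$ converges to some $a\le t_k$. By Lemma~\ref{lem:hausdorff}, the displayed equality passes to the limit.
\end{proof}

\begin{remark}
If $|X|$ is $\Delta$-Hausdorff, the same limit argument with $f=\id$ shows that trace equivalence is closed. Then $T$ and $E$ are $\Delta$-Hausdorff. Since we solve lifting problems one parameter space at a time, our results also hold in the category of $\Delta$-Hausdorff $\Delta$-generated spaces.
\end{remark}

A \emph{lift} of a continuous $b:Z\to T$ is a continuous $x:Z\to P$ with $qx=b$. A \emph{marking} of $b$ is a continuous $e:Z\to E$ with $\pi e=b$. For example, $\bot b$ and $\top b$ are markings, and a lift $x$ gives the markings $\kappa(x(-),t)$ for $t\in\I$.

\begin{corollary}\label{cor:markings}
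Let $e,e'$ be markings of $b$.
\begin{enumerate}
\item The set $\{z\mid e(z)\le e'(z)\}$ is closed, and $\min(e,e')$ and $\max(e,e')$ are markings.
\item For $O\subseteq E$ open, the set $\{z\mid[e(z),e'(z)]\subseteq O\}$ is open.
\end{enumerate}
\end{corollary}
\begin{proof}
The first assertion follows from Proposition~\ref{prop:cuts}(2) and gluing along two closed sets. For the second, we may assume $Z=\I$. The conditions $(e(z),c)\in R$, $(c,e'(z))\in R$ and $c\notin O$ define a closed subset of the $\Delta$-generated space $\I\times E$. Its intersection with $E_b$ has closed projection, and this projection is the complement of the given set.
\end{proof}

\section{Averaging parametrizations}\label{sec:averaging}

\begin{definition}
Let $b:Z\to T$ be continuous. A family of Borel probability measures $\mu_z$ on $E_{b(z)}$ is \emph{continuous} if, for every open $U\subseteq Z$ and every marking $e$ of $b|_U$, the functions $\mu_z(<e(z))$ and $\mu_z(>e(z))$ are lower semicontinuous on $U$.
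\end{definition}

By Corollary~\ref{cor:markings}(1), the Dirac measures $\delta_{e'(z)}$ of a marking $e'$ form a continuous family. So do the measures $\mu_{x(z)}$ of a lift $x$, because
\[
\mu_{x(z)}(<e(z))=\sup\{t\mid\kappa(x(z),t)<e(z)\}\qquad(\sup\varnothing=0),
\]
and symmetrically for $>$. Suppose that $(\rho_i)$ are continuous nonnegative functions with sum $1$, and that $\mu^i$ is a continuous family over $\{\rho_i>0\}$. Then $\sum_i\rho_i\mu^i$ is continuous, since sums of nonnegative lower semicontinuous functions are lower semicontinuous.

\begin{proposition}[Averaging]\label{prop:average}
Let $(\mu_z)$ be a continuous family over $b$. Assume that, for every $z$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu_z$ has full support and has an atom at every stop of some directed representative of $b(z)$;
\item the markings defined near $z$ take a dense set of values in $E_{b(z)}$.
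\end{enumerate}
Then $b$ has a unique lift $w$ with $\mu_{w(z)}=\mu_z$ for all $z$.
\end{proposition}

Condition (b) holds whenever $b$ has local lifts.

\begin{proof}
Put $Q(z,t)=\min\{c\in E_{b(z)}\mid\mu_z(\le c)\ge t\}$ and $w(z)(t)=\ev Q(z,t)$. By (a) and Lemma~\ref{lem:rep}, $w(z)$ is a reparametrization of a directed representative of $b(z)$, and $\mu_{w(z)}=\mu_z$. It remains to show that $Q:Z\times\I\to E$ is continuous.

Let $c_0=Q(z_0,t_0)$ belong to an open set $O$. By (b), there are markings $e^-,e^+$ near $z_0$ with $[e^-(z_0),e^+(z_0)]\subseteq O$ such that
\[
\bigl(e^-=\bot b\ \text{ or }\ e^-(z_0)<c_0\bigr)
\quad\text{and}\quad
\bigl(e^+=\top b\ \text{ or }\ e^+(z_0)>c_0\bigr).
\]
If $e^-(z_0)<c_0$, then $\mu_{z_0}(\le e^-(z_0))<t_0$. If $e^+(z_0)>c_0$, then $\mu_{z_0}(<e^+(z_0))>t_0$ by full support. These strict inequalities persist near $(z_0,t_0)$ by semicontinuity. In all cases, $e^-(z)\le Q(z,t)\le e^+(z)$ near $(z_0,t_0)$. Corollary~\ref{cor:markings}(2) then gives $Q(z,t)\in O$ near $(z_0,t_0)$.
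\end{proof}

Call a countable set of markings of $b$ \emph{complete} if its values at each $z$ are dense in $E_{b(z)}$ and include the stops of some directed representative of $b(z)$. Thus (H1) says that $\id_T$ has a complete set of markings. If $X$ is saturated, density is enough, since $r_\tau$ is then directed and has no stops for every nonconstant $\tau$.

\begin{theorem}\label{thm:section}
For a continuous map $b:Z\to T$, the following are equivalent.
\begin{enumerate}
\item The map $b$ has a lift.
\item The map $b$ has a complete set of markings.
\item The map $b$ has lifts over the members of a numerable open cover of $Z$.
\end{enumerate}
Any two lifts are joined by a homotopy of lifts which is stationary where they agree.
\end{theorem}
\begin{proof}
Given a lift $x$, the markings $\kappa(x(-),t)$ with $t$ rational are complete, because every nondegenerate interval contains a rational. Thus (1) implies (2), and it clearly implies (3).

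For the remaining assertions, apply Proposition~\ref{prop:average}. Given a complete sequence $(e_n)_{n\ge1}$, use $\sum_n2^{-n}\delta_{e_n}$. Given local lifts $x_i$ and a subordinate partition of unity, use $\sum_i\rho_i\mu_{x_i}$. Given two lifts $x,y$, use $(1-s)\mu_{x(z)}+s\mu_{y(z)}$ over $Z\times\I$.
\end{proof}

\begin{corollary}\label{cor:retract}
Condition \textup{(H1)} holds if and only if $q$ has a continuous section. For every such section $j$, there is a strong deformation retraction of $P$ onto $j(T)$ which preserves traces.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:section} to $\id_T$, and then to the lifts $\id_P$ and $jq$ of $q$.
\end{proof}

\section{The homotopy lifting property}\label{sec:hurewicz}

A path is determined by its cuts at dyadic times. We show that if these cuts can be transported one at a time along a homotopy, then so can the path. No uniformity is required.

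\begin{proposition}\label{prop:homotopy}
Let $y:Z\times\I\to P$ be continuous, and put $B=qy$ and $b=B(-,0)$. Suppose that every marking of $b$ extends to a marking of $B$. Then every lift $a$ of $b$ extends to a lift $w$ of $B$ with $w(-,1)=y(-,1)$.
\end{proposition}
\begin{proof}
We first construct markings $m_d$ of $B$, indexed by the dyadic $d\in\I$ and nondecreasing in $d$, with $m_d(z,0)=\kappa(a(z),d)$. Put $m_0=\bot B$ and $m_1=\top B$. For $d=i2^{-n}$ with $i$ odd, choose any extension $m$ of $\kappa(a(-),d)$ and put
\[
m_d=\min\bigl(\max(m,m_{d-2^{-n}}),m_{d+2^{-n}}\bigr).
\]

Choose a partition of unity $(\chi_n)_{n\ge1}$ on $]0,1]$ in which each $\chi_n$ vanishes near $0$. Define
\[
\nu_{z,0}=\mu_{a(z)},\qquad
\nu_{z,s}=\sum_{n\ge1}\chi_n(s)\,2^{-n}\sum_{i=1}^{2^n}\delta_{m_{i2^{-n}}(z,s)}\quad(s>0).
\]
This family is continuous over $Z\times{]0,1]}$. For a fixed dyadic $d$ and small $s>0$, only those $n$ with $2^nd\in\mathbb Z$ contribute. Hence, for all $z$ and all sufficiently small $s\ge0$,
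\begin{equation}\label{eq:dyadic}
\nu_{z,s}(\le m_d(z,s))\ge d,\qquad\nu_{z,s}(\ge m_d(z,s))\ge1-d.
\end{equation}
Let $e$ be a marking near $(z_0,0)$, and let $0\le\eta<\nu_{z_0,0}(<e(z_0,0))$. There is a dyadic $d>\eta$ with $m_d(z_0,0)<e(z_0,0)$. Near $(z_0,0)$ we still have $m_d<e$, so $\nu(<e)\ge d>\eta$ by \eqref{eq:dyadic}. The second inequality in \eqref{eq:dyadic} treats $\nu(>e)$ in the same way. Thus $\nu$ is continuous over $Z\times\I$.

Now apply Proposition~\ref{prop:average} to $(1-s)\nu_{z,s}+s\mu_{y(z,s)}$. Condition (a) is supplied by $a(z)$ when $s=0$, and by $y(z,s)$ when $s>0$. The resulting lift has the required values at $s=0$ and $s=1$.
\end{proof}

\begin{theorem}\label{thm:main}
The map $q$ is a trivial Hurewicz fibration if and only if \textup{(H1)} and \textup{(H2)} hold.
\end{theorem}
\begin{proof}
Assume (H1) and (H2). By Corollary~\ref{cor:retract}, $q$ has a section $j$ and is a homotopy equivalence. For $B:Z\times\I\to T$, condition (H2) says that every marking of $B(-,0)$ extends to $B$. Proposition~\ref{prop:homotopy} with $y=jB$ solves every homotopy lifting problem for $q$.

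Conversely, let $q$ be a trivial Hurewicz fibration with homotopy inverse $g$. Lifting a homotopy from $qg$ to $\id_T$ gives a section $j$, whence (H1). Let $B:Z\times\I\to T$ be continuous and let $e$ be a marking of $B(-,0)$. Proposition~\ref{prop:average} gives a lift $a$ of $B(-,0)$ with
\[
\mu_{a(z)}=\tfrac14\mu_{jB(z,0)}+\tfrac34\delta_{e(z)}.
\]
This measure gives mass at most $\frac14$ to each side of $e(z)$, so $\kappa(a(z),\frac12)=e(z)$. Extend $a$ to a lift $w$ of $B$. Then $\kappa(w(-),\frac12)$ extends $e$, which proves (H2).
\end{proof}

The next lemma is our main way of extending markings. Recall that a \emph{zero set} is the set of zeros of a continuous real function.

\begin{lemma}\label{lem:zero}
Let $y,B,b$ be as in the first sentence of Proposition~\ref{prop:homotopy}, and let $e$ be a marking of $b$. The set
\[
G=\{(z,t)\in Z\times\I\mid\kappa(y(z,0),t)=e(z)\}
\]
is closed. If it is a zero set, then $e$ extends to a marking of $B$.
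\end{lemma}
\begin{proof}
Closedness follows from Corollary~\ref{cor:markings}(1). Each fiber $G_z$ is a nonempty compact interval. Let $G=g^{-1}(0)$ with $g\ge0$ continuous. For $s>0$, put
\[
\theta(z,s)=\frac{\int_0^1t\,(s-g(z,t))_+\,dt}{\int_0^1(s-g(z,t))_+\,dt},
\qquad m(z,s)=\kappa\bigl(y(z,s),\theta(z,s)\bigr),
\]
and put $m(z,0)=e(z)$. The denominator is positive, so $m$ is continuous for $s>0$.

Let $O$ be an open neighborhood of $e(z_0)$. The tube lemma gives an interval $J\supseteq G_{z_0}$, open in $\I$, and a neighborhood $N$ of $(z_0,0)$ with $\kappa(y(N)\times J)\subseteq O$. After shrinking $N$, we have $g(z,t)>s$ for $(z,s)\in N$ and $t\notin J$. For $(z,s)\in N$, it follows that $G_z\subseteq J$, and that $\theta(z,s)\in J$ if $s>0$. Hence $m(N)\subseteq O$.
\end{proof}

\section{Progress functions and clocks}\label{sec:clocks}

\begin{definition}
Let $S\subseteq T$ be open or closed. A \emph{progress function} over $S$ is a continuous map $\ell:\pi^{-1}(S)\to[0,\infty[$ which vanishes at first cuts and is strictly increasing on each fiber. A \emph{gauge} over $S$ is a continuous map $D:q^{-1}(S)\times\I\times\I\to\I$ such that:
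\begin{enumerate}
\item $D(x,s,t)$ depends only on $\kappa(x,s)$ and $\kappa(x,t)$, and vanishes when they are equal;
\item if $\kappa(x,a)<\kappa(x,a')$, then $D(x,s,t)>0$ for some $a\le s\le t\le a'$.
\end{enumerate}
\end{definition}

A progress function on $X$ in the sense of \cite[Definition~5.1]{clocks} induces one over $T$. A regular map $p$ to a metric space gives the gauge $\min\{1,d(px(s),px(t))\}$. The following construction does not use the triangle inequality.

\begin{lemma}\label{lem:gauge}
A gauge over $S$ yields a progress function over $S$. Given a progress function $\ell$ over $S$ and a continuous $h:S\to[0,\infty[$, the equation $\ell(e_h)=\min\{h,\ell\top\}$ defines a continuous section $e_h$ of $\pi$ over $S$. The sections with $h=t\cdot\ell\top$, for rational $t\in\I$, are dense in every fiber.
\end{lemma}
\begin{proof}
For $k\ge1$, put
\[
M_k(x,t)=\max_{0\le t_1\le\dots\le t_{2k}\le t}\ \min_{1\le i\le k}D(x,t_{2i-1},t_{2i}).
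\]
After rescaling by $t$, this is a maximum over a fixed simplex, so $M_k$ is continuous. It is nondecreasing in $t$, vanishes for $t=0$, and depends only on $\kappa(x,t)$.

Suppose $\kappa(x,a)<\kappa(x,a')$, and choose $a\le s\le t\le a'$ with $\eta=D(x,s,t)>0$. Uniform continuity of $D(x,-,-)$ gives $M_k(x,a)\to0$. Let $k\ge1$ be least with $M_k(x,a)<\eta$. Append $s,t$ to a sequence attaining $M_{k-1}(x,a)$, or to the empty sequence if $k=1$. This shows that $M_k(x,a')\ge\eta>M_k(x,a)$. Since $S$ is open or closed, $\kappa$ restricts to a quotient map over $S$. Thus $\sum_k2^{-k}M_k$ descends to a progress function.

The equation for $e_h$ defines a closed subset of $\pi^{-1}(S)$ which meets each fiber exactly once. Proposition~\ref{prop:cuts}(1) gives continuity. Density holds because $\ell$ maps $E_\tau$ homeomorphically onto $[0,\ell\top(\tau)]$.
\end{proof}

\begin{theorem}\label{thm:progress}
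Suppose that there is a progress function $\ell$ over $T$, for example that $X$ has a regular map to a submetrizable space. The following are equivalent.
\begin{enumerate}
\item The map $q$ is a trivial Hurewicz fibration.
\item The map $q$ has a continuous section.
\item There are continuous functions $h_n:T\to[0,\infty[$, $n\ge1$, such that every trace $\tau$ has a directed representative whose stops $c$ all satisfy $\ell(c)\in\{h_n(\tau)\mid n\ge1\}$.
\end{enumerate}
They hold if $X$ is saturated.
\end{theorem}
\begin{proof}
A complete sequence of sections $e_n$ of $\pi$ gives (3) with $h_n=\ell e_n$. Conversely, under (3), the sections $e_{h_n}$ together with the dense family of Lemma~\ref{lem:gauge} are complete. Thus (2) and (3) are both equivalent to (H1), which follows from (1).

Given a section $j$ and a homotopy $B$, take $y=jB$ in Lemma~\ref{lem:zero}. The set $G$ is the zero set of $\ell\kappa(y(z,0),t)-\ell e(z)$. Hence (H2) holds, and Theorem~\ref{thm:main} gives (1). If $X$ is saturated, take $h_n=0$.
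\end{proof}

The saturated case includes \cite[Theorem~6.8]{clocks}. For an unsaturated example, start with a timed space over the directed real line. Keep only the paths which pause at all but finitely many of the rational clock values that they cross. Then (3) holds with constant functions $h_n$, taking for $\ell$ the elapsed clock time.

We say that $X$ \emph{has local clocks} if it is covered by open sets admitting regular maps to metric spaces.

\begin{corollary}\label{cor:concrete}
Let $X$ be a saturated directed space. Then $q$ is a trivial Hurewicz fibration in each of the following cases.
\begin{enumerate}
\item There is a regular map $p$ from $X$ to a $\Delta$-generated space $Y$ whose diagonal is a zero set in $Y\times_\Delta Y$.
\item The space $|X|$ is Tychonoff, $X$ has local clocks, and $T$ is paracompact Hausdorff.
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases $X$ is separated, and it suffices to find a gauge over $T$. In case (1), let $D_0:Y\times_\Delta Y\to\I$ vanish exactly on the diagonal, and use $D_0(px(s),px(t))$.

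In case (2), fix a trace $\tau$. Its image is compact. So there are local clocks $p_i:U_i\to(Y_i,d_i)$ and continuous $\rho_i:|X|\to\I$ vanishing outside $U_i$, for $1\le i\le m$, such that $W=\bigcup_i\{\rho_i>0\}$ contains this image. The formula
\[
\frac1m\sum_{i=1}^m\rho_i(x(s))\,\rho_i(x(t))\min\{1,d_i(p_ix(s),p_ix(t))\},
\]
with undefined terms equal to $0$, is a gauge over the open set of traces contained in $W$. Indeed, a nonconstant path in $W$ has a nonconstant subpath in one of the sets $\{\rho_i>0\}$. Combine these gauges by a partition of unity on $T$.
\end{proof}

For the usual trace spaces, a progress function is also necessary.

\begin{proposition}
Suppose that every closed subset of $T$ is a zero set, as when $T$ is metrizable or a CW-complex. If $q$ has a section, then there is a progress function over $T$, and $q$ is a trivial Hurewicz fibration.
\end{proposition}
\begin{proof}
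Let $j$ be a section and put $\rho(\tau,t)=\kappa(j\tau,t)$. For $F\subseteq T\times\I$ closed, $\kappa^{-1}\rho(F)$ is the projection to $P\times\I$ of the closed set
\[
\{(x,s,t)\mid(qx,t)\in F,\ \kappa(x,s)=\rho(qx,t)\}.
\]
Thus $\rho:T\times\I\to E$ is a closed surjection. Every open subset of $T\times\I$ is a countable union of open rectangles, so its complement is a zero set. Hence $T\times\I$ is perfectly normal, and so is its closed image $E$.

Enumerate the rationals of $\I$ as $(t_n)_{n\ge1}$. Choose $g_n:E\to\I$ vanishing exactly on the closed set $\{c\mid c\le\rho(\pi c,t_n)\}$. These functions separate the points of each fiber. Therefore $\sum_n2^{-n}|g_n\kappa(x,s)-g_n\kappa(x,t)|$ is a gauge. Apply Lemma~\ref{lem:gauge} and Theorem~\ref{thm:progress}.
\end{proof}

We can now say which directed spaces may serve as clocks. For a directed space $C$, let $C^\circ$ have the same underlying space and those directed paths all of whose trace equivalent paths are directed. It is saturated, and every regular directed map from a saturated space to $C$ factors through $C^\circ$ \cite[Propositions~4.5--4.6]{clocks}.

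\begin{theorem}\label{thm:clocks}
For a separated directed space $C$, the following are equivalent.
\begin{enumerate}
\item For every regular directed map $p:X\to C$ with $X$ saturated, all the quotient maps $\dP(X)(u,v)\to\dT(X)(u,v)$ are trivial Hurewicz fibrations.
\item The directed space $C^\circ$ satisfies \textup{(H1)} and \textup{(H2)} for every pair of points.
\end{enumerate}
\end{theorem}
\begin{proof}
For necessity, take $X=C^\circ$ and use Theorem~\ref{thm:main}. For sufficiency, we may assume $C=C^\circ$. The space $X$ is separated. Write $\pi':E'\to T'$ for the cuts of $C$ between $p(u)$ and $p(v)$. Since $x$ and $px$ have the same intervals of constancy, $\kappa(x,t)\mapsto\kappa(px,t)$ defines a continuous map $p_*:E\to E'$ over $p_*:T\to T'$. It is an order isomorphism on each fiber.

Let $b:Z\to T$ be continuous and let $e'$ be a marking of $p_*b$. Let $e(z)$ be the unique cut of $b(z)$ sent to $e'(z)$. To check that $e$ is continuous, we may assume $Z=\I$. Its graph $\{(z,c)\in E_b\mid p_*c=e'(z)\}$ is then closed by Proposition~\ref{prop:cuts}(2) for $C$, and Proposition~\ref{prop:cuts}(1) applies. Thus the markings of $b$ correspond bijectively to those of $p_*b$, compatibly with restriction and order. Since $X$ is saturated, (H1) and (H2) pass from $C$ to $X$.
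\end{proof}

The category of the maps $p$ in (1) is locally presentable for every $C$, because the proof of \cite[Theorem~4.8]{clocks} does not use submetrizability. Hence (2) describes exactly the separated spaces $C$ for which the whole main theorem of \cite{clocks} is true.

\section{Families of traces indexed by disks}\label{sec:disks}

\begin{proposition}\label{prop:disk}
If $b:\mathsf D^n\to T$ has local lifts, then every lift of $b|_{\mathsf S^{n-1}}$ extends to a lift of $b$.
\end{proposition}
\begin{proof}
Theorem~\ref{thm:section} gives a lift $y$ of $b$. Restrict it to the collar $(z,s)\mapsto(1-s/2)z$, where $(z,s)\in\mathsf S^{n-1}\times\I$. Closed subsets of $\mathsf S^{n-1}\times\I$ are zero sets. So Lemma~\ref{lem:zero} and Proposition~\ref{prop:homotopy} extend the given lift over the collar, with the value $y$ on its inner boundary. Use $y$ on the remaining disk.
\end{proof}

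\begin{corollary}\label{cor:sing}
For every separated directed space, the map from $\Sing P$ onto its image in $\Sing T$ is a trivial Kan fibration.
\end{corollary}
\begin{proof}
A simplex in the image has a lift, so Proposition~\ref{prop:disk} applies to it.
\end{proof}

The set \emph{swept out} by $b:Z\to T$ is the union of the images in $|X|$ of the traces $b(z)$.

\begin{theorem}\label{thm:serre}
The following are equivalent.
\begin{enumerate}
\item The map $q$ is a trivial q-fibration.
\item The map $q$ is a q-fibration.
\item Every continuous map $\mathsf D^n\to T$ has local lifts, for all $n$.
\end{enumerate}
If $X$ is saturated, they are equivalent to:
\begin{enumerate}[resume]
\item Every path in $T$ has a lift.
\end{enumerate}
If $X$ is saturated and Hausdorff, they are also equivalent to:
\begin{enumerate}[resume]
\item Every path in $T$ sweeps out a metrizable subspace of $|X|$.
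\end{enumerate}
\end{theorem}
\begin{proof}
Condition (1) implies (2). A surjective q-fibration lifts every map from a disk, so (2) implies (3) and (4). Proposition~\ref{prop:disk} shows that (3) implies (1).

Let $X$ be saturated. We claim that $b:Z\to T$ has a lift if $f$ sends the set swept out by $b$ into a closed metrizable subset $K\subseteq H$. Indeed, the traces which $f$ sends into $K$ form a closed set $S\subseteq T$, and a metric on $K$ gives a gauge over $S$. Composing the sections of Lemma~\ref{lem:gauge} with $b$ gives a complete set of markings. Theorem~\ref{thm:section} proves the claim.

Assume (4) and let $b:\mathsf D^n\to T$ be continuous. Choose a continuous surjection $\gamma:\I\to\mathsf D^n$ and a lift $x$ of $b\gamma$. By Lemma~\ref{lem:hausdorff}, the image $K$ of $(k,t)\mapsto f(x(k)(t))$ is closed and metrizable. The claim gives (3).

If $X$ is Hausdorff, take $f=\id$. The same use of Lemma~\ref{lem:hausdorff} shows that (4) implies (5). Conversely, for a path $b$ in $T$, the space $E_b$ is quasicompact by Proposition~\ref{prop:cuts}(1). The swept set is its continuous image, so it is closed. Under (5), the claim gives a lift of $b$.
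\end{proof}

This completes the proof of the theorem stated in the introduction. Condition (5) is the necessary and sufficient form of the hypothesis of \cite[Theorem~9.6]{clocks}.

\section{Counterexamples}\label{sec:examples}

Let $\LL=\omega_1\times[0,1[$ be the closed long ray, with its ordinals $\omega_1\subseteq\LL$. Its bounded closed intervals are arcs, its countable subsets are bounded, and it is sequentially compact. Every continuous real function on $\LL$ is eventually constant. See \cite{Gauld} for these facts. Being locally Euclidean, $\LL$ is $\Delta$-generated.

\subsection{Local clocks}

\begin{proposition}
Let $X$ be $\LL$ with all paths directed, and let $u=v=0$. Then $X$ is saturated and Tychonoff, has local clocks, and has metrizable compact subspaces. The map $q$ is a trivial q-fibration, but not a homotopy equivalence.
\end{proposition}
\begin{proof}
Only the last assertion needs proof, by Theorem~\ref{thm:serre}. We use the classical argument for the noncontractibility of $\LL$: a continuous $F:\LL\times\I\to\LL$ is bounded if $F(-,0)$ is. To see this, let $S$ be the set of $t$ with $F(-,t)$ bounded. As $S$ is separable, there is a common bound $\beta$ on $\LL\times\overline S$, so $S$ is closed. Fix $\beta'>\beta$. If $t_n\notin S$ and $t_n\to t$, choose $a_n$ with $F(a_n,t_n)\ge\beta'$. A subsequence converges to some $a$ with $F(a,t)\ge\beta'$, so $t\notin S$. Thus $S$ is also open, and $S=\I$.

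Let $\sigma(a)$ be the trace which goes monotonically from $0$ to $a$ and back. The map $\sigma:\LL\to T$ has a continuous lift over each bounded interval, so it is continuous. The maximum of a trace defines a continuous map $M:T\to\LL$ with $M\sigma=\id$.

Suppose $g:T\to P$ satisfies $qg\simeq\id_T$. The map $F(a,t)=g(\sigma(a))(t)$ is bounded, since $F(-,0)=0$. Thus $Mqg\sigma$ is bounded. It is homotopic to $\id_\LL$, which would then be bounded too, a contradiction.
\end{proof}

\subsection{Sections and progress functions}

Let $B$ be $\LL$ or $\LL\times\I$, let $A\subseteq B$ be closed, and put $J=[-2,2]$. In $B\times J$, collapse $B\times\{-2\}$ to a point $u$, collapse $B\times\{2\}$ to a point $v$, and collapse each segment $\{a\}\times[-1,1]$ with $a\in A$ to a point. The equivalence relation is closed, so the quotient is $\Delta$-Hausdorff by Lemma~\ref{lem:hausdorff}. The image of each $\{b\}\times J$ is an arc, called a \emph{meridian}. Taking the nondecreasing paths in single meridians as directed paths gives a saturated directed space $X(B,A)$.

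The index of the meridian defines a map $P\to B$ whose fibers are the traces. It is continuous, because locally it is computed by evaluation at a time when the path avoids $u$ and $v$. Parametrizing the meridians by $J$ gives a continuous section $j$ of this map. Hence $T\cong B$ and (H1) holds. The cuts of $j$ give a continuous surjection $\rho:B\times J\to E$, which identifies only the points of each segment $\{a\}\times[-1,1]$ with $a\in A$. The height $t\in J$ is a continuous function on $\pi^{-1}(B\setminus A)$, as one sees by composing with $\ev$.

\begin{proposition}
For $X(\LL\times\I,\omega_1\times\{0\})$, the map $q$ has a section but is not a Hurewicz fibration.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:retract} and Theorem~\ref{thm:main}, it suffices to disprove (H2). Let $Z$ consist of two copies of $\LL$ glued along $\omega_1$, and write $a_\pm$ for the copies of $a$. Suppose that the marking $a_\pm\mapsto\rho((a,0),\pm1)$ extends along the homotopy $(a_\pm,s)\mapsto(a,s)$. Let $t_\pm(a,s)$ be the heights of the extension, defined for $(a,s)\notin A$.

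For each $n$, the functions $t_\pm(-,1/n)$ are continuous on $\LL$ and agree on $\omega_1$. They therefore agree beyond some point, which can be chosen independent of $n$. Take $a\notin\omega_1$ beyond that point and let $n\to\infty$. This gives $1=-1$.
\end{proof}

\begin{proposition}
For $X(\LL,\omega_1)$, the map $q$ is a trivial Hurewicz fibration, but there is no progress function over $T$.
\end{proposition}
\begin{proof}
For a progress function $\ell$, the function $\ell\rho(b,1)-\ell\rho(b,-1)$ would vanish exactly on $\omega_1$. It could not be eventually constant.

We verify (H2). Let $\beta:Z\times\I\to\LL$ be continuous and let $e$ be a marking of $\beta(-,0)$. The complement of $A=\omega_1$ is the disjoint union of the open intervals $W_\alpha=\{\alpha\}\times{]0,1[}$. Choose continuous $g_\alpha:\LL\to\I$ positive exactly on $W_\alpha$. Put
\[
h(z,s)=\frac{\min_{0\le r\le s}g_\alpha(\beta(z,r))}{g_\alpha(\beta(z,s))}\quad\text{if }\beta(z,s)\in W_\alpha,
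\]
and $h(z,s)=0$ if $\beta(z,s)\in A$. On the open set $\beta^{-1}(\LL\setminus A)$, the function $h$ is continuous and equals $1$ for $s=0$. Also, $h(z,-)=0$ if $\beta(z,0)\in A$.

Define $\theta(z,s,t)\in J$ to be odd in $t$, equal to $t$ for $s=0$, and given for $s>0$ by
\[
\theta=\begin{cases}
ht,&0\le t\le1,\\
h+(1-h)(t-1)/s,&1\le t\le1+s,\\
t-s,&1+s\le t\le2.
\end{cases}
\]
Then $|\theta-t|\le s+1-h$ and $|\theta|\le1+(|t|-1-s)_+$.

We claim that $m(z,s,t)=\rho(\beta(z,s),\theta(z,s,t))$ is continuous. Where $\beta(z,s)\notin A$, the function $\theta$ is continuous; for $s=0$ this uses the first inequality. It is also continuous where $|t|>1+s$. At each remaining point, the second inequality shows that nearby values of $\theta$ approach $[-1,1]$, on which $\rho(\beta(z,s),-)$ is constant. The tube lemma proves the claim.

Let $G=\{(z,t)\mid\rho(\beta(z,0),t)=e(z)\}$, a closed subset of $Z\times J$. The projection $G\times\I\to Z\times\I$ is a closed surjection. Its fiber over $(z,s)$ is a point unless $\beta(z,0)\in A$ and $G_z=[-1,1]$. In that case $\theta=0$ on the fiber if $s>0$, and $m=e(z)$ on it if $s=0$. So $m$ descends to a marking of $\beta$ extending $e$.
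\end{proof}

All other trace spaces of $X(\LL,\omega_1)$ have at most one point, and so satisfy (H1) and (H2). This space is therefore an admissible clock in the sense of Theorem~\ref{thm:clocks}. By Lemma~\ref{lem:gauge}, it has no regular map to a submetrizable space.

\subsection{Saturation and separation}

The next example borrows from \cite[Section~3]{clocks} the device of a circle inside a disk, with compulsory stops in place of inserted intervals.

\begin{proposition}
There is a directed structure on a $3$-ball, with a regular directed map to the directed interval, for which $T$ is a disk and $P$ is not simply connected.
\end{proposition}
\begin{proof}
Let $B$ be the closed planar disk of radius $2$, and let $A\subseteq B$ be the unit circle. Let $|X|$ be $B\times\I$ with its two ends collapsed to $u$ and $v$. There are continuum many continuous maps $B\times\I\to|X|$; list them as $(F_a)_{a\in A}$. For each $a\in A$, choose a countably infinite set $D_a\subseteq{]0,1[}$ as follows. If some path $F_a(b,-)$ runs monotonically from $u$ to $v$ along the meridian of $a$, fix one such $b=b_a$, and let $D_a$ avoid the countably many heights at which this path pauses. Otherwise, choose $D_a$ arbitrarily.

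Call a path directed if it is nondecreasing in a single meridian and, when this is the meridian of some $a\in A$, pauses at all but finitely many of the heights in $D_a$ that it attains. These paths are stable under concatenation and nondecreasing changes of parameter. The height is a regular directed map.

As before, the index of the meridian gives a continuous map $P\to B$ whose fibers are the traces. If a path $\alpha$ in $B$ meets $A$ in a countable set, one $\phi\in\Rep$ pauses at every point of $\bigcup_{a\in A\cap\alpha(\I)}D_a$, and using $\phi$ on every meridian lifts $\alpha$. This applies to the polygonal path through any convergent sequence of $B$. Hence $P\to B$ is a quotient map, and $T\cong B$.

The meridians over $\partial B$ form a loop in $P$. Suppose that it extends to $B\to P$, with adjoint $F_a$. The index map $B\to B$ of this extension is the identity on $\partial B$, so it is surjective. Thus $b_a$ is defined, and $F_a(b_a,-)$ belongs to $P$. But this path pauses at no height in $D_a$, a contradiction.
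\end{proof}

In this example, Proposition~\ref{prop:cuts}(1) identifies markings with continuous height functions. So (H2) holds while (H1) fails, and the two conditions are independent.

\begin{remark}
Some separation is needed. Let $|X|=[-\infty,+\infty]/\mathbb Z$, where $\mathbb Z$ acts by translation, and let the directed paths be the images of nondecreasing paths. For $u=-\infty$ and $v=+\infty$, the space $T$ is a point, so (H1) and (H2) would be trivial. But $P$ is not simply connected.

Indeed, for $x:\mathsf D^2\to P$, the set $\{(z,t)\mid x(z)(t)\in\mathbb R/\mathbb Z\}$ is open, with nonempty intervals as fibers. It has a continuous selection $t(z)$, and any two selections over $\mathsf S^1$ are homotopic. So the map $z\mapsto x(z)(t(z))$ has degree $0$ on $\mathsf S^1$ for every selection. For the loop obtained by translating one path by $z\in\mathbb R/\mathbb Z$, a constant selection gives degree $1$.
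\end{remark}

\end{document}
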